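\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}

\title{Removing the Residual Inseparability of a Discrete Place\\ by Extension of Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a function field over a field $K$ of characteristic $p>0$, and let $v$ be a discrete valuation of $F$, trivial on $K$, whose residue field is finite and purely inseparable over $K$. Adjoining the residue field to the constants may create new residues. Knaf and Kuhlmann asked when there is a finite purely inseparable extension $K'|K$ such that $FK'$ has residue field $K'$, and whether this can fail when $[K:K^p]$ is finite.

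We show that $FK^{1/p^n}$ has residue field $K^{1/p^n}$ for all large $n$, and we give a necessary and sufficient condition for a finite $K'$ to exist. It exists for every pair $(F,v)$ if and only if $[K:K^p]$ is finite. Over such fields we also determine, for arbitrary residue fields, which discrete valuations become residually separable after a finite extension of constants, and we show that a second problem of the same authors is equivalent to the hypothesis (R4).
\end{abstract}

\textbf{Key words:} Discrete valuations, Imperfect fields, Constant field extensions, Rational places, Large fields.

\section{Introduction}

In 2004, Kuhlmann proved that a perfect large field $K$ is existentially closed in every extension that admits a $K$-rational place \cite[Theorem 17]{Ku}. The same assertion for all large fields is the hypothesis (R4) of Anscombe, Dittmann and Fehm \cite{ADF}. It follows from local uniformization, and it implies that the existential theory of $\mathbb{F}_q((t))$ with a parameter for $t$ is decidable. Knaf and Kuhlmann have recently shown that, for a function field, the conclusion of (R4) holds after a finite purely inseparable extension of the constants \cite[Theorem 2]{KK}.

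Their theorem produces discrete places whose residue field is finite and purely inseparable over $K$. This led them to ask for a converse \cite[Open problem 1]{KK}:

\begin{quote}
Suppose that a function field $F|K$ has a discrete place with finite purely inseparable residue field. Under which assumptions is there a finite purely inseparable extension $K'|K$ such that the extended place on $FK'$ has residue field $K'$?
\end{quote}

Using a construction of Nagata \cite[Appendix, (E3.1)]{Na}, they show that $K'$ need not exist when $[K:K^p]$ is infinite. They leave open whether there is such an example with $[K:K^p]$ finite.

For a divisorial valuation one can work with the normalization of a model over the perfect hull of $K$. That method does not cover the other discrete valuations, whose valuation rings are not even excellent when $[K:K^p]$ is finite \cite{DS}. Epp's theorem on the elimination of ramification \cite{Epp} has a similar flavour, but it extends a base that is itself discretely valued. Here only the constants may be extended.

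We answer the question by a criterion valid over every field, and we show that there is no example with $[K:K^p]$ finite. Both facts come from a stabilization theorem that also applies to transcendental residue fields. In \cite[Open problem 2]{KK}, which is due to Fehm, it is asked whether the results of that paper hold for extensions that are not finitely generated. When $[K:K^p]$ is finite, we prove that this is equivalent to (R4) for $K$. We do not decide (R4) itself.

Section \ref{sec:val} collects the facts on valued fields that we use. In Section \ref{sec:rat} we attach a field of rationality to a place and compute some examples. Sections \ref{sec:laurent} and \ref{sec:stab} contain the stabilization theorem, and Section \ref{sec:R4} treats the second problem. The main theorems are stated and proved in Section \ref{sec:main}.

\section{Valued fields and extensions of constants}\label{sec:val}

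Throughout, $K$ is a field of characteristic $p>0$. We write
\[
K_n:=K^{1/p^n},\qquad K_\infty:=\bigcup_{n\geq0}K_n .
\]
The field $K$ has \textbf{finite degree of imperfection} if $[K:K^p]<\infty$. In that case each $K_n$ is finite over $K$, and every extension of $K$ of finite transcendence degree again has finite degree of imperfection. A \textbf{function field} over $K$ is a finitely generated extension of $K$.

All valuations on extensions of $K$ are trivial on $K$. The value group and the residue field of $(F,v)$ are denoted by $vF$ and $Fv$. We call $v$ \textbf{discrete} if $vF\cong\Z$, and \textbf{rational} if $Fv=K$.

A valuation extends uniquely to a purely inseparable extension, and the residue extension is purely inseparable. In particular $(FK')v$ is well defined for $K\subset K'\subset K_\infty$, and it contains $K'$. A dense subfield of a valued field has the same value group and the same residue field.

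For a finite extension $E|B$ of valued fields we have the fundamental inequality
\begin{equation}\label{fund}
(vE:vB)\,[Ev:Bv]\leq[E:B].
\end{equation}
Equality holds in the following two cases.
\begin{enumerate}
\item The field $B$ is complete and discretely valued. Then the valuation extends uniquely to $E$, which is again complete and discretely valued \cite[Chapter II, \S2]{Se}.
\item The field $B$ is \textbf{maximal}, that is, it has no proper extension with the same value group and residue field. By a theorem of Krull, every valued field has a maximal extension with the same value group and residue field. See \cite[\S31]{Wa} for both statements.
\end{enumerate}

A field extension $C|B$ is \textbf{separable} if $B$ and $C^p$ are linearly disjoint over $B^p$. Equivalently, $C$ is linearly disjoint over $B$ from the perfect hull of $B$. The extension is \textbf{regular} if it is separable and $B$ is algebraically closed in $C$. A regular extension is linearly disjoint from every algebraic extension of $B$ \cite[Chapter VIII, \S4]{La}.

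Separable extensions are formally smooth \cite[Theorem 26.9]{Ma}. Lifting successively modulo the powers of the maximal ideal gives the following well-known statement.

\begin{proposition}\label{lift}
Let $(E,v)$ be a complete discretely valued extension of $K$, and let $k\subset Ev$ be a subfield separable over $K$. Then the inclusion $k\subset Ev$ lifts to a $K$-embedding of $k$ in the valuation ring of $E$.
\end{proposition}

\section{The field of rationality}\label{sec:rat}

In this section $(F,v)$ is a valued extension of $K$, not necessarily discrete, such that $Fv$ is purely inseparable over $K$. Then $(FK_\infty)v=K_\infty$, and we regard every $(FK')v$ as a subfield of $K_\infty$.

\begin{definition}
Set $R_0:=K$ and $R_{i+1}:=(FR_i)v$. The \textbf{field of rationality} of $v$ is
\[
R(v):=\bigcup_{i\geq0}R_i\subset K_\infty .
\]
\end{definition}

This is the tower that appears in the discussion of Nagata's example in \cite{KK}.

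\begin{lemma}\label{rationality}
For $K\subset K'\subset K_\infty$, we have $(FK')v=K'$ if and only if $R(v)\subset K'$.
\end{lemma}
\begin{proof}
Suppose that $(FK')v=K'$. If $R_i\subset K'$, then $R_{i+1}\subset(FK')v=K'$. Hence $R(v)\subset K'$.

Conversely, write $R=R(v)$. We have $(FR)v=\bigcup_i(FR_i)v=R$. If $K'$ is a finite extension of $R$, then \eqref{fund} gives
\[
[K':R]\leq[(FK')v:R]\leq[FK':FR]\leq[K':R],
\]
so $(FK')v=K'$. An arbitrary $K'\supset R$ is the union of its finite subextensions.
\end{proof}

The question of Knaf and Kuhlmann is therefore to decide when $R(v)$ is finite over $K$. The first example shows that its degree cannot be bounded in terms of $K$, the residue degree and the transcendence degree.

\begin{example}
Fix $m\geq1$. Let $F=\Fp(z,t)$ carry the $t$-adic valuation, and put
\[
b:=z^p+t^{p^m}z,\qquad K:=\Fp(b).
\]
The residue of $b$ is $z^p$, so $v$ is trivial on $K$ and $Fv=K_1$. For $1\leq n\leq m$ we have
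\[
b^{1/p^n}=z^{1/p^{n-1}}+t^{p^{m-n}}z^{1/p^n}.
\]
By induction $FK_n=\Fp(z^{1/p^n},t)$, and the residue field of this field is $K_{n+1}$. Thus $R(v)\supset K_{m+1}$, although $[Fv:K]=p$ and $F|K$ has transcendence degree one.
\end{example}

The second example shows that discreteness will be needed, even when $[K:K^p]=p$.

\begin{example}\label{nondiscrete}
Let $\Theta$ be the $t$-adic completion of $\Fp(t^{1/p^\infty})$, and set
\[
u:=\sum_{j\geq1}t^{\,j+p^{-j}}\in\Theta .
\]
We claim that the closure $D$ of $\Fp(t,u)$ is $\Theta$. Suppose that $t^{1/p^{n-1}}\in D$, and let $i\geq n$. In the series $u^{p^{i-n}}$, the terms with $j<i$ belong to $D$. Subtracting them and dividing by $t^{ip^{i-n}}$, we obtain an element of $D$ that differs from $t^{1/p^n}$ by an element of value greater than $p^{i-n}$. Letting $i$ grow, we find $t^{1/p^n}\in D$. The claim follows by induction.

Give $F=\Fp(z,t,u)\subset\Theta(z)$ the Gauss valuation, and put $b:=z^p+tz$ and $K:=\Fp(b)$. Then $vF=\Z[1/p]$ and $Fv=K_1$. The completion of $FK_n$ contains $\Theta$. By the identities
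\[
b^{1/p^i}=z^{1/p^{i-1}}+t^{1/p^i}z^{1/p^i}\qquad(1\leq i\leq n),
\]
it also contains $z^{1/p^n}$. Hence $(FK_n)v\supset K_{n+1}$ for every $n$, and $R(v)=K_\infty$.
\end{example}

\section{Laurent series of bounded inseparability}\label{sec:laurent}

Let $k$ be an extension of $K$ with $[k:Kk^p]<\infty$. For $0\leq n\leq\infty$ put $k_n:=kK_n$, and consider the fields
\[
B:=\bigcup_{0\leq n<\infty}k_n((t))\ \subset\ C:=k_\infty((t)).
\]
Every truncation of an element of $C$ lies in $B$, so $B$ is dense in $C$.

The field $B$ is a variant of the fields in Nagata's examples \cite[Appendix]{Na}. There, the coefficients of a series are required to generate an extension of finite degree. Here we only require an extension of finite exponent.

\begin{proposition}\label{regular}
The extension $C|B$ is regular.
\end{proposition}
\begin{proof}
Write $k=Kk^p(u_1,\ldots,u_s)$. Since $k_{n+1}^p=K_nk^p$, we have
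\[
k_n=k_{n+1}^p(u_1,\ldots,u_s),\qquad k_\infty=k_\infty^p(u_1,\ldots,u_s).
\]
After renumbering, there is $r\leq s$ such that the monomials
\[
u^\alpha=u_1^{\alpha_1}\cdots u_r^{\alpha_r}\qquad(0\leq\alpha_i<p)
\]
form a basis of $k_\infty$ over $k_\infty^p$. Expressing $u_{r+1},\ldots,u_s$ in this basis involves only finitely many elements of $k_\infty$. So there is $n_0$ such that
\begin{equation}\label{span}
k_n\subset\sum_\alpha k_{n+1}^p\,u^\alpha\qquad\text{for all }n\geq n_0 .
\end{equation}

Let $y=\sum_ic_it^i\in k_n((t))$, with $n\geq n_0$. By \eqref{span} we may write $c_i=\sum_\alpha c_{i,\alpha}^pu^\alpha$ with $c_{i,\alpha}\in k_{n+1}$. Then
\[
y=\sum_\alpha\sum_{j=0}^{p-1}\Big(\sum_{l}c_{pl+j,\alpha}\,t^l\Big)^p\,u^\alpha t^j ,
\]
and the inner series lie in $k_{n+1}((t))$. Thus the monomials $u^\alpha t^j$ with $0\leq j<p$ span $B$ over $B^p$. Comparing coefficients shows that they are linearly independent over $C^p=k_\infty^p((t^p))$. Therefore $B$ and $C^p$ are linearly disjoint over $B^p$, and $C|B$ is separable.

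Now let $z\in C$ be algebraic over $B$, with minimal polynomial $g$. Since $C|B$ is separable, $g'(z)\neq0$. So Newton's iteration
\[
z_{i+1}=z_i-g(z_i)/g'(z_i)
\]
converges to $z$ whenever $z_0$ is close enough to $z$. Take for $z_0$ a sufficiently long truncation of $z$, and choose $n$ such that $k_n((t))$ contains $z_0$ and the coefficients of $g$. All the $z_i$ lie in the closed subfield $k_n((t))$, and hence so does $z$. Thus $B$ is algebraically closed in $C$.
\end{proof}

\section{Stabilization along the perfect hull}\label{sec:stab}

We first describe the residue fields to which the argument applies.

\begin{definition}
An extension $\kappa|K$ is \textbf{almost separable} if it has an intermediate field $k$ such that $k|K$ is separable and both $[\kappa:k]$ and $[k:Kk^p]$ are finite.
\end{definition}

Every finitely generated extension is almost separable: take for $k$ the field generated by a transcendence basis.

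\begin{lemma}\label{almost}
Suppose that $[K:K^p]<\infty$ and that $\kappa|K$ has finite transcendence degree. If $\kappa K'$ is separable over $K'$ for some finite purely inseparable extension $K'|K$, then $\kappa|K$ is almost separable.
\end{lemma}
\begin{proof}
Choose $m$ with $K'\subset K_m$. Since $\kappa K'$ and $K_\infty$ are linearly disjoint over $K'$, the fields $\kappa K_m$ and $K_\infty$ are linearly disjoint over $K_m$. So $\kappa K_m|K_m$ is separable. Raising to the power $p^m$, we see that $k:=K\kappa^{p^m}$ is separable over $K$. The fields $\kappa$ and $k$ have finite degree of imperfection, so
\[
[\kappa:k]\leq[\kappa:\kappa^{p^m}]<\infty,\qquad[k:Kk^p]\leq[k:k^p]<\infty .\qedhere
\]
\end{proof}

In the next result nothing is assumed about $[K:K^p]$, and $F|K$ need not be finitely generated.

\begin{theorem}\label{stab}
Let $v$ be a discrete valuation on an extension $F$ of $K$, and suppose that $Fv|K$ is almost separable. Then $v$ is discrete on $FK_\infty$. Moreover, for all sufficiently large $n$,
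\[
v(FK_n)=v(FK_\infty)\qquad\text{and}\qquad(FK_n)v\ \text{ is separable over }K_n .
\]
\end{theorem}
\begin{proof}
Let $\widehat F$ be the completion of $F$, let $t\in F$ be a uniformizer, and choose $k\subset Fv$ as in the definition. By Proposition \ref{lift} we may regard $k$ as a subfield of $\widehat F$ containing $K$. The closure of $k(t)$ in $\widehat F$ is $k((t))$. By successive approximation, lifts of a basis of $Fv|k$ span $\widehat F$ over $k((t))$. So $\widehat F$ is finite over $k((t))$.

We use the notation of Section \ref{sec:laurent}. Embed $\widehat F$ over $k((t))$ in an algebraic closure of $C$. This embedding respects the valuations, because $k((t))$ is complete. Put
\[
E_n:=\widehat F\cdot k_n((t))\quad(0\leq n\leq\infty),\qquad E:=\widehat F\cdot B=\bigcup_{n<\infty}E_n .
\]
Each $E_n$ is finite over $k_n((t))$, hence complete and discretely valued. The closure of $FK_n$ in $E_n$ is a field containing $\widehat F$, $k_n$ and $t$, so it equals $E_n$. Therefore
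\begin{equation}\label{dense}
v(FK_n)=vE_n,\qquad(FK_n)v=E_nv\qquad(0\leq n\leq\infty).
\end{equation}
In particular $v$ is discrete on $FK_\infty$. Since $E$ contains $FK_\infty$, it is dense in $E_\infty$.

Let $d:=[E:B]$. By Proposition \ref{regular}, $E$ and $C$ are linearly disjoint over $B$, so $[E_\infty:C]=d$. Let $e$ and $f$ be the ramification index and the residue degree of $E_\infty|C$. As $C$ is complete and discretely valued,
\begin{equation}\label{ef}
ef=d .
\end{equation}

Take a basis $y_1,\ldots,y_N$ of $\widehat F$ over $k((t))$. It spans $E$ over $B$, and we may assume that $y_1,\ldots,y_d$ is a basis of $E|B$. The finitely many coefficients that express the other $y_i$ in this basis lie in $k_n((t))$ for large $n$. For those $n$,
\begin{equation}\label{degree}
[E_n:k_n((t))]=d .
\end{equation}

By density, $E$ contains a uniformizer $\pi$ of $E_\infty$, and elements $\omega_1,\ldots,\omega_f$ whose residues form a basis of $E_\infty v$ over $k_\infty$. Let $n$ be so large that \eqref{degree} holds and that $\pi,\omega_1,\ldots,\omega_f\in E_n$. Then $vE_n=vE_\infty$, so $E_n|k_n((t))$ has ramification index $e$. By \eqref{fund}, \eqref{ef} and \eqref{degree}, its residue degree is at most $f$. The residues of the $\omega_i$ are therefore a basis of $E_nv$ over $k_n$. They are linearly independent over $k_\infty$, so
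\[
E_nv\ \text{ and }\ k_\infty=k_nK_\infty\ \text{ are linearly disjoint over }k_n .
\]
Since $k|K$ is separable, $k_n$ and $K_\infty$ are linearly disjoint over $K_n$. By the transitivity of linear disjointness, $E_nv$ and $K_\infty$ are linearly disjoint over $K_n$. That is, $E_nv$ is separable over $K_n$. The theorem follows from \eqref{dense}.
\end{proof}

\section{Extensions that are not finitely generated}\label{sec:R4}

We write $K\prec_\exists L$ when $K$ is \textbf{existentially closed} in $L$. This means that every existential sentence with parameters in $K$ that holds in $L$ also holds in $K$.

For a large field $K$ and a function field $L|K$ with a rational valuation, the conclusions in (2) and (3) below are proved in \cite{KK}. Open problem 2 of that paper asks whether they hold for arbitrary $L$.

\begin{lemma}\label{relperfect}
Suppose that $[K:K^p]<\infty$, and let $v$ be a rational valuation on an extension $L$ of $K$. There is a valued extension $(M,v)$ of $(L,v)$ with $Mv=K$ and $M=KM^p$.
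\end{lemma}
\begin{proof}
By Zorn's lemma, choose $L'$ maximal among the purely inseparable extensions of $L$ with residue field $K$. If $a\in L'^{\times}$ had $v(a)\notin p\,vL'$, then by \eqref{fund} the field $L'(a^{1/p})$ would still have residue field $K$. So $vL'$ is $p$-divisible.

Let $M$ be a maximal valued extension of $L'$ with the same value group and residue field. Then $M^{1/p}$ has value group $vM$ and residue field $K_1$. Since equality holds in \eqref{fund} over $M$, every finite subextension of $M^{1/p}|M$ has degree at most $[K_1:K]$. The subextension $MK_1$ has at least this degree. Hence $M^{1/p}=MK_1$, that is, $M=KM^p$.
\end{proof}

\begin{proposition}\label{R4}
Suppose that $[K:K^p]<\infty$, and let $L$ range over all extensions of $K$ that admit a rational valuation. The following statements are equivalent.
\begin{enumerate}
\item[(1)] For every $L$ we have $K\prec_\exists L$.
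\item[(2)] For every $L$ there is a finite purely inseparable extension $K'|K$ such that $K''\prec_\exists LK''$ for all algebraic extensions $K''|K'$.
\item[(3)] For every $L$ there is $n$ such that $K\prec_\exists KL^{p^n}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (1). We prove (2) with $K'=K$. Consider a finite system of equations and inequations over $K''$ that has a solution in $LK''$. There is a finite subextension $H$ of $K''|K$ such that the coefficients lie in $H$ and the solution lies in $LH$. A basis of $H|K$ is linearly independent over $L$, because its residues, for any extension of $v$, are independent over $Lv=K$. Expanding in this basis turns the solvability of the system into an existential sentence over $K$ that holds in $L$. It then holds in $K$, and so the system has a solution in $H$.

To deduce (3) from (2), take $K''=K_n\supset K'$ and raise to the power $p^n$.

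Assume (3). Given $L$, take $M$ as in Lemma \ref{relperfect}. Then $KM^{p^n}=M$ for all $n$. Applying (3) to $M$ gives $K\prec_\exists M$, and hence $K\prec_\exists L$.
\end{proof}

For a large field $K$, statement (1) is (R4) for $K$. So, for large fields of finite degree of imperfection, Open problem 2 has a positive answer exactly when (R4) holds, and in that case no extension of constants is needed.

\section{The main theorems}\label{sec:main}

Over a field of finite degree of imperfection, the only obstruction to residual separability is already visible in the original residue field.

\begin{theorem}\label{main1}
Suppose that $[K:K^p]<\infty$. Let $F|K$ be a function field with a discrete valuation $v$. The following statements are equivalent.
\begin{enumerate}
\item[(1)] There is a finite purely inseparable extension $K'|K$ such that $(FK')v$ is separable over $K'$.
\item[(2)] There is a finite purely inseparable extension $K'|K$ such that the compositum $(Fv)K'$ is separable over $K'$.
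\end{enumerate}
Both hold whenever $Fv$ is finitely generated over $K$.
\end{theorem}
\begin{proof}
Statement (1) implies (2), since $(Fv)K'$ is a subfield of $(FK')v$. If (2) holds, then $Fv|K$ is almost separable by Lemma \ref{almost}. It is also almost separable if it is finitely generated. In both cases Theorem \ref{stab} gives (1) with $K'=K_n$, which is finite over $K$.
\end{proof}

We can now answer Open problem 1 of \cite{KK}.

\begin{theorem}\label{main2}
Let $K$ be any field of characteristic $p>0$. Let $F=K(x_1,\ldots,x_m)$, and let $v$ be a discrete valuation on $F$ such that $Fv|K$ is finite and purely inseparable.
\begin{enumerate}
\item[(1)] We have $(FK_n)v=K_n$ for all large $n$. Equivalently, $R(v)$ has finite exponent over $K$.
\item[(2)] The field $FK_\infty$ is discretely valued. Let $\pi$ be any uniformizer of it, and expand $x_1,\ldots,x_m$ in the completion $K_\infty((\pi))$. There is a finite purely inseparable extension $K'|K$ with $(FK')v=K'$ if and only if the coefficients of these $m$ series generate a finite extension of $K$.
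\item[(3)] Such a finite extension $K'$ exists for every pair $(F,v)$ as above if and only if $[K:K^p]<\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The finite extension $Fv|K$ is almost separable. By Theorem \ref{stab}, the field $(FK_n)v$ is separable over $K_n$ for large $n$. It is also purely inseparable over $K_n$, so it equals $K_n$. By Lemma \ref{rationality}, this says that $R(v)\subset K_n$.

(2) By Theorem \ref{stab}, the field $FK_\infty$ is discretely valued. It contains its residue field $K_\infty$, so its completion is $K_\infty((\pi))$. Let $\Lambda$ be the field generated over $K$ by the coefficients of the $x_i$. Then $F\Lambda\subset\Lambda((\pi))$, so $(F\Lambda)v=\Lambda$. If $\Lambda|K$ is finite, we may take $K'=\Lambda$.

Conversely, suppose that a finite $K'$ exists. By Lemma \ref{rationality} we may replace it by any larger finite purely inseparable extension, and so assume that $\pi\in FK'$. Then $FK'$ has uniformizer $\pi$ and contains its residue field $K'$. Its completion is therefore $K'((\pi))$, and $\Lambda\subset K'$.

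(3) If $[K:K^p]<\infty$, then $K_n$ is finite over $K$, and (1) applies. Otherwise we use Nagata's example, as in \cite{KK}. Take a $p$-independent sequence $a_0,a_1,\ldots$ in $K$, and put
\[
z:=\sum_{i\geq0}a_i^{1/p}t^i,\qquad F:=K(t,z)\subset K_\infty((t)),
\]
with the $t$-adic valuation. Since $z^p\in K((t))$, the inequality \eqref{fund} for $K((t))(z)$ over $K((t))$ gives $Fv=K(a_0^{1/p})$. The element $t$ is a uniformizer of $FK_\infty$, and the coefficients of $z$ generate an infinite extension of $K$. By (2), no finite $K'$ exists.
\end{proof}

By Example \ref{nondiscrete}, Theorem \ref{main1} and statements (1) and (3) of Theorem \ref{main2} do not extend to arbitrary valuations of rank one, even over $K=\Fp(b)$.

\end{document}
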